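\documentclass[final]{siamltex}

\usepackage{amsmath,amssymb}

\newtheorem{cor}{Corollary}[section]
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}[section]

\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\be}{{\bf e}}
\newcommand{\Hh}{{\rm H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gm}[1]{\langle #1\rangle}

\title{On the convergence of restarted harmonic Arnoldi and of GMRES with deflated restarting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
GMRES with deflated restarting, GMRES-DR$(m,k)$, keeps $k$ harmonic Ritz vectors at each restart in order to remove the effect of a few small eigenvalues. The available bounds for it, and for the underlying restarted harmonic Arnoldi method, assume that these vectors or the search subspaces are already accurate. We drop this assumption and determine, up to constant factors in the restart length, when deflated restarting works.
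Let $d$ be the least degree of a nonzero polynomial $s$ with $s(0)=0$ such that $s(A)$ has a positive semidefinite Hermitian part. If $A$ has $\ell$ outlying eigenvalues, and $k$ and $m-k$ exceed a suitable multiple of $d+\ell$, then GMRES-DR converges for every right-hand side at a rate that does not depend on the outliers. If $2m<d$, it stalls on an open set of right-hand sides for a direct sum of copies of $A$.
When the origin is not interior to the field of values, the rate is governed by $\kappa_\ell=\|A\|/\sigma_{\ell+1}$, where $\sigma_{\ell+1}$ is the $(\ell+1)$st smallest singular value, provided that $k\geq2\ell$ and $m-k\gtrsim(\ell+1)\kappa_\ell$. This restart length is sharp. We deduce convergence of harmonic Ritz values and vectors however close the target is to the eigenvalue. In contrast, GMRES-DR stalls on an open set near a generic singular matrix, and we show that moving the target removes this failure.
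\end{abstract}

\pagestyle{myheadings} \thispagestyle{plain}
\markboth{Convergence of deflated restarting}{Convergence of deflated restarting}

\section{Introduction}
\setcounter{equation}{0}

The harmonic Rayleigh-Ritz procedure is the standard way to approximate the eigenvalues of a large matrix $A\in\mathbb{C}^{n\times n}$ near a target $\tau$ without a factorization \cite{Mor91}. From a search subspace $\K$ it extracts the pairs $(\theta,\bu)$ with
\begin{equation}\label{harm}
\bu\in\K,\qquad A\bu-\theta\bu~\bot~(A-\tau I)\K .
\end{equation}
We replace $A$ by $A-\tau I$, so that $\tau=0$, and assume that $A$ is nonsingular.

The convergence theory of \eqref{harm} takes a good subspace as given \cite{Jia,Wu}. In practice the subspace is built by a restarted iteration, which uses the harmonic Ritz vectors themselves to decide what to keep. This is the restarted harmonic Arnoldi method \cite{MZ}. As a linear solver it is Morgan's GMRES-DR \cite{Mor02}, which is mathematically equivalent to the earlier methods in \cite{Mor95,Mor00}.

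The iteration can be written as follows. Let $1\leq k<m$ and $p=m-k$, let $\br_0$ be the initial residual, and put $\bv_1=\br_0$. In cycle $j$ the search subspace is $\K_j=\K_m(A,\bv_j)$. Let $\pi_j$ minimize $\|\pi(A)\bv_j\|$ over the polynomials of degree at most $m$ with $\pi(0)=1$. Its zeros $\theta_1,\ldots,\theta_m$, some of which may be infinite, are the harmonic Ritz values of $\K_j$. Order them so that $|\theta_1|\leq\cdots\leq|\theta_m|$, breaking ties arbitrarily, and set
\begin{equation}\label{alg}
\begin{array}{ll}
\displaystyle\varphi_j(z)=\prod_{i\leq k}(1-z/\theta_i),\qquad&
\displaystyle\psi_j(z)=\prod_{i>k}(1-z/\theta_i),\\[4mm]
\bv_{j+1}=\psi_j(A)\bv_j,&
\br_j=\pi_j(A)\bv_j=\varphi_j(A)\bv_{j+1}.
\end{array}
\end{equation}
The harmonic Ritz vector for $\theta_i$ is $(\pi_j/(1-z/\theta_i))(A)\bv_j$. If $\theta_1,\ldots,\theta_k$ are finite and distinct, their vectors span $\K_k(A,\bv_{j+1})$. Then $\K_{j+1}$ is the sum of this span and $\K_p(A,\br_j)$, and $\br_{j+1}$ is the shortest vector in $\br_j+A\K_{j+1}$. This is the usual description of GMRES-DR$(m,k)$, and \eqref{alg} also covers multiple and infinite values. Each cycle after the first costs $p$ products with $A$.

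The purpose of the method is to converge as if the small eigenvalues of $A$ were absent. To our knowledge, no published result shows when it does so for a non-Hermitian matrix. We answer this question in terms of the number
\begin{equation}\label{d}
d=d(A)=\min\big\{\deg s:\ s\not\equiv0,\ s(0)=0,\ s(A)+s(A)^\Hh\succeq0\big\}.
\end{equation}
Thus $d=1$ exactly when the origin is not an interior point of the field of values. This case includes Hermitian indefinite matrices and positive real matrices. If $\|q(A)\|\leq1$ for a nonconstant $q$ with $q(0)=1$, then $d\leq\deg q$, and by \eqref{Q} below such a $q$ exists with degree $2d$. So $d$ measures how long ideal GMRES stagnates.

Our results are the following.
\begin{itemize}
\item If $A$ has $\ell$ outliers and $k,p\gtrsim d+\ell$, then GMRES-DR converges for every $\br_0$ at a rate determined by the rest of the matrix (Theorem \ref{main}). If $2m<d$, it stalls (Theorem \ref{stall}).
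\item For $d=1$ we give a bound in terms of singular values alone, with a restart length of optimal order (Theorems \ref{acc} and \ref{sharp}).
\item In these convergent cases the iteration finds the simple eigenvalues near the target and their eigenvectors (Theorem \ref{eig} and Corollary \ref{eigcor}).
\item Stalling is typical of nearly singular non-normal matrices. One well-conditioned outlier $\delta$ can force $m\gtrsim\log(1/\delta)$, a length at which restarted GMRES converges without deflation (Example \ref{ex}). A displaced target avoids this (Corollary \ref{cure}).
\end{itemize}

Throughout, arithmetic is exact and $\|\cdot\|$ is the 2-norm. The singular values of $A$ are $\sigma_1\leq\cdots\leq\sigma_n$, in {\it increasing} order. We call $M$ {\it accretive} if $M+M^\Hh\succeq0$, and write
$$
\omega_N(M)=\max_{\|\bw\|=1}\ \min_{g(0)=1,\ \deg g\leq N}\|g(M)\bw\|
$$
for the worst-case GMRES factor. We put $\varphi_0=1$ and $\Psi_j=\psi_1\cdots\psi_j$, so that $\bv_{j+1}=\Psi_j(A)\br_0$. If some $\br_j$ vanishes, the iteration has found an invariant subspace and the solution, and it stops. Asymptotic statements refer to runs that do not stop. Constants denoted by $C$ and $c$ may change from line to line, and we do not optimize them.

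\section{Some related work}
\setcounter{equation}{0}

Let $(\lambda,\bx)$ be a simple eigenpair. Jia \cite{Jia} proved convergence of harmonic Ritz pairs as $\angle(\bx,\K)\rightarrow0$, assuming among other things that a Rayleigh quotient matrix stays uniformly nonsingular. Wu removed that assumption.

\begin{theorem}{\rm\cite{Wu}}
Let $\bu$ be a harmonic Ritz vector, let $P$ be the orthogonal projector on $A\K$, and let $G$ be the compression of $A^{-1}$ to the orthogonal complement of $A\bu$ in $A\K$. Then
$$
\sin\angle(\bx,\bu)\leq\kappa(A)\sqrt{1+\frac{\|PA^{-1}(I-P)\|^2}{{\rm sep}(1/\lambda,G)^2}}\ \sin\angle(\bx,\K).
$$
\end{theorem}

This bound is useful when the subspace is accurate, when $\kappa(A)\sin\angle(\bx,\K)\ll1$ (Wu's uniform separation condition), and when the separation of $1/\lambda$ from $G$ is not small. Shao \cite{Shao} has recently obtained a randomized extraction that needs no assumption on the compressed problem. These results do not say whether the subspaces generated by \eqref{alg} become accurate.

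The same gap appears for linear systems. Morgan \cite{Mor95} showed that augmentation by exact eigenvectors removes the corresponding eigenvalues from the GMRES bound. Nearly invariant subspaces are treated in \cite{EES,Saad,SEM}, with their accuracy as a hypothesis. Numerical evidence that GMRES-DR can work for highly non-normal matrices is given in \cite{MYZ}; see \cite{Zou} for a survey. Unrestarted GMRES is known to remove outliers by itself \cite{CIKM}. For restarting with ordinary Ritz values, Sorensen \cite{Sor} proved convergence in the Hermitian case, and Embree \cite{Emb09} gave non-Hermitian examples of failure.

Stagnation of GMRES is studied in \cite{Emb03,FJKM,ZOE}, and definiteness of a polynomial in $A$ is used to exclude it in \cite{SS}. The passage to direct sums in Theorem \ref{stall} is the convexification of the generalized field of values from \cite{FJKM}. Brown and Walker \cite{BW} showed that, for singular systems, it matters to GMRES whether the null spaces of $A$ and $A^\Hh$ agree.

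Several of our tools are classical. The bound on the number of small harmonic Ritz values is in the spirit of Widom's theorem on zeros of orthogonal polynomials \cite{Wid}. The use of perturbation determinants follows Nevanlinna \cite{Nev}, and the use of products of singular values follows Moret \cite{Moret}. Residuals of shifted systems are handled as in \cite{DMW,FG}. The new ingredient is a quantity that contracts in every cycle, even while the residual norm stays on a plateau.

\section{On the convergence of deflated restarting}\label{s3}
\setcounter{equation}{0}

We first relate two consecutive cycles. Define the rational function
$$
h_j(z)=\br_j^\Hh A(A-zI)^{-1}\br_j .
$$

\begin{lemma}\label{ident}
For every polynomial $f$ of degree at most $m$,
\begin{equation}\label{id1}
f(z)h_j(z)=\pi_j(z)\,\br_j^\Hh A(A-zI)^{-1}f(A)\bv_j .
\end{equation}
In particular, for every polynomial $q$ of degree at most $p$,
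\begin{equation}\label{id2}
q(z)\varphi_{j-1}(z)h_j(z)=\pi_j(z)\,\br_j^\Hh A(A-zI)^{-1}q(A)\br_{j-1}.
\end{equation}
\end{lemma}
\begin{proof}
The polynomial $x\mapsto f(z)\pi_j(x)-\pi_j(z)f(x)$ vanishes at $z$. It therefore equals $(x-z)e(x)$ with $\deg e<m$, and \eqref{id1} is the relation $\br_j\bot Ae(A)\bv_j$. Taking $f=q\varphi_{j-1}$ gives \eqref{id2}.
\end{proof}

As observed in \cite{Wu}, the reciprocals $1/\theta_i$ are the eigenvalues of
\begin{equation}\label{D}
D=W^\Hh A^{-1}W,
\end{equation}
where $W$ is an orthonormal basis of $A\K_j$. In particular $|\theta_i|\geq\sigma_1$.

We will average \eqref{id2} over a circle. Fix $t>0$ and a point $\zeta$ with $|\zeta|\leq t$. For $f\not\equiv0$ analytic on $|z|\leq2t$, let
$$
\gm{f}=\exp\left(\frac1{2\pi}\int_0^{2\pi}\log|f(2te^{{\rm i}\vartheta})|\,\frac{4t^2-|\zeta|^2}{|2te^{{\rm i}\vartheta}-\zeta|^2}\,d\vartheta\right).
$$
This mean is multiplicative. We have $\gm f\geq|f(\zeta)|$, with equality if $f$ has no zeros in the disc. For $|\theta|<2t$ we have $\gm{z-\theta}=|2t-\bar\theta\zeta/(2t)|$. Hence, for all $\theta$,
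\begin{equation}\label{lin}
\gm{z-\theta}\geq t,\qquad\gm{1-z/\theta}\leq1+3t/|\theta|,
\end{equation}
and $\gm{1-z/\theta}=\max\{1,2t/|\theta|\}$ when $\zeta=0$. The Poisson kernels of points in $|z|\leq t$ lie between $1/3$ and $3$. Integrating the nonnegative function $\log(B/|f|)$ against two of them shows that
\begin{equation}\label{harn}
\gm f\geq B\big(|f(z_1)|/B\big)^9\quad\mbox{if }|z_1|\leq t\mbox{ and }|f|\leq B\mbox{ on }|z|=2t.
\end{equation}

Next we say what is meant by outliers. Scale $A$ so that $\|A\|\leq1$. Fix a nonempty compact set $E\subset\{|z|\leq2\}$ with connected complement and $0\notin E$, and let $K\geq1$. We say that $A$ {\it has $\ell$ outliers with respect to $(E,K)$} if there are an invariant subspace $\X$ and a monic polynomial $\chi$ of degree $\ell$, with zeros in $|z|\leq1$, such that
\begin{equation}\label{out}
\chi(A)\mathbb{C}^n\subset\X,\qquad\|(A_\X-zI)^{-1}\|\leq K\quad\mbox{for }z\notin E.
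\end{equation}
Here $A_\X$ is the restriction of $A$ to $\X$. Typically $\X$ belongs to all but $\ell$ eigenvalues, these $\ell$ are the zeros of $\chi$, and $E$ contains a pseudospectrum of $A_\X$. Nothing is assumed about the size, multiplicity or conditioning of the outliers.

In the rest of this section, $C$ depends only on $E$, and
$$
t={\rm dist}(0,E)/5,\qquad\Omega=\{|z|<5\}\setminus E .
$$
The domain $\Omega$ is connected and contains the disc $|z|\leq4t$. By Runge's theorem there is a polynomial $T_E$ with $|T_E|\geq1$ on $|z|\leq t$ and $|T_E|\leq1/2$ near $E$. Cauchy's formula gives $\|T_E(A_\X)^i\|\leq CK2^{-i}$. Consequently, for some $\rho=\rho(E)<1$,
\begin{equation}\label{bulk}
\omega_N(A_\X-\zeta I)\leq CK\rho^N,\qquad|\zeta|\leq t .
\end{equation}

\begin{lemma}\label{prop}
Let $f$ be analytic on $\Omega$ with $|f|\leq B$, and suppose that $|f|\geq Be^{-L}$ at some point of the annulus $3\leq|z|\leq4$. Then $f$ has at most $CL$ zeros in $|z|\leq2t$, and $\gm f\geq Be^{-CL}$.
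\end{lemma}
\begin{proof}
In the domain $\Omega\setminus\{|z|\leq t\}$, the harmonic measure of the circle $|z|=t$ has a positive lower bound on the annulus. By the two-constants theorem \cite{Ran}, there is a point $z_1$ with $|z_1|\leq t$ and $|f(z_1)|\geq Be^{-CL}$. The second claim now follows from \eqref{harn}. For the disc $|z|<4t$, the Blaschke factor of a zero in $|z|\leq2t$ has modulus at most $2/3$ at $z_1$. So $N$ such zeros force $|f(z_1)|\leq B(2/3)^N$.
\end{proof}

We can now prove the main convergence theorem.

\begin{theorem}\label{main}
Let $\|A\|\leq1$, let $A$ have $\ell$ outliers with respect to $(E,K)$, and put $\Lambda=d+\ell+\log K$. There is a constant $C_0=C_0(E)$ with the following property. If $k\geq C_0\Lambda$ and $p\geq2d+\ell$, then for every $\br_0$ and every $j\geq0$,
\begin{equation}\label{mainb}
\|\br_{j+1}\|\leq(3/\sigma_1)^{C_0\Lambda}\,\gamma(0)^j\,\|\br_0\|,\qquad
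\gamma(\zeta)=e^{C_0\Lambda}\,\omega_{p-2d-\ell}(A_\X-\zeta I).
\end{equation}
Moreover, $\Psi_j(\zeta)\neq0$ and $\|\br_j\|/|\Psi_j(\zeta)|=O(\gamma(\zeta)^j)$ for each $|\zeta|\leq t$. If in addition $p\geq C\Lambda$, then $\gamma(\zeta)\leq\rho^{p/2}$.
\end{theorem}

\begin{proof}
Take $s$ of degree $d$ as in \eqref{d}, scaled so that the moduli of its coefficients sum to one. Put $S=s(A)$, so that $\|S\|\leq1$. Writing $s=a_0\prod_{i=1}^d(z-a_i)$, we have
\begin{equation}\label{lead}
|a_0|\prod_{i=1}^d(1+|a_i|)\geq1 .
\end{equation}
We will show that $\|S\br_j\|/\gm{\varphi_j}$ contracts.

{\it Step 1. The vector $S\br_j$ controls the next residual.}
Let $q$ be the product of the factors $1-z/a_i$ with $|a_i|>\sigma_1/2$. Since $\deg q\leq p$, we have $\|\br_{j+1}\|\leq\|q(A)\br_j\|$. The other zeros satisfy $\|(A-a_iI)^{-1}\|\leq2/\sigma_1$. With \eqref{lead}, each zero of either kind contributes a factor of at most $3/\sigma_1$, and
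\begin{equation}\label{next}
\|\br_{j+1}\|\leq(3/\sigma_1)^d\|S\br_j\| .
\end{equation}
We may therefore assume $S\br_j\neq{\bf0}$.

{\it Step 2. Moments control $S\br_j$.}
Write $\br=\br_j$ and $\mu=\max_{1\leq i\leq2d}|\br^\Hh A^i\br|$. The matrix $S_+=S+S^\Hh$ satisfies $0\preceq S_+\preceq2I$, so $\|S_+\br\|^2\leq2\br^\Hh S_+\br\leq4\mu$. Hence
$$
\|S\br\|^2=\br^\Hh S_+S\br-\br^\Hh S^2\br\leq2\sqrt\mu\,\|S\br\|+\mu .
$$
The same argument applies to $S^\Hh$, and we obtain
\begin{equation}\label{mom}
\|S\br\|^2\leq6\mu,\qquad\|S^\Hh\br\|^2\leq6\mu .
\end{equation}

{\it Step 3. The function $f=\chi s^2h_j$ has size $\mu$.}
For a polynomial $u$, let $u[A,z]=(u(A)-u(z)I)(A-zI)^{-1}$. This is a polynomial in $A$. For $|z|\leq5$, the sum of the moduli of its coefficients is at most $5^{\deg u}$ times that of $u$. By \eqref{out},
$$
G(z):=\chi(z)A(A-zI)^{-1}=A(A_\X-zI)^{-1}\chi(A)-A\chi[A,z]
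$$
is analytic on $\Omega$, with $\|G(z)\|\leq2K10^\ell$. Furthermore,
$$
f(z)=(S^\Hh\br)^\Hh G(z)S\br-\chi(z)\,\br^\Hh A\,(s^2)[A,z]\,\br .
$$
The last term involves only the moments that define $\mu$. Thus $f$ is analytic on $\Omega$, and $|f|\leq e^{C\Lambda}\mu$ there by \eqref{mom}.

For a lower bound, note that $\int_3^4\log\big(|R-x|/(1+x)\big)\,dR\geq-C$ for all $x\geq0$. By \eqref{lead}, there is thus a radius $R\in[3,4]$ with $|s|\geq e^{-Cd}$ on $|z|=R$. On this circle $|\chi|\geq1$ and $h_j(z)=-\sum_{i\geq1}z^{-i}\br^\Hh A^i\br$. Cauchy's estimate gives $\max_{|z|=R}|h_j|\geq4^{-2d}\mu$, so $|f|\geq e^{-C\Lambda}\mu$ somewhere on the circle. By Lemma \ref{prop},
\begin{equation}\label{fl}
\gm f\geq e^{-C\Lambda}\mu,
\end{equation}
and $f$ has at most $C\Lambda$ zeros in $|z|\leq2t$.

{\it Step 4. No small harmonic Ritz value is discarded.}
By \eqref{id1} with the constant polynomial, $f=\pi_j\cdot s^2\,\br^\Hh G\bv_j$, and the second factor is analytic on $\Omega$. Hence $\pi_j$ has at most $C\Lambda\leq k$ zeros in $|z|\leq2t$. All of them are retained, so $\psi_j$ has none, and
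\begin{equation}\label{keep}
\gm{\pi_j}=\gm{\varphi_j}\,|\psi_j(\zeta)| .
\end{equation}

{\it Step 5. Contraction.}
The vector $\bw=\chi(A)S\br_{j-1}$ lies in $\X$ and has norm at most $2^\ell\|S\br_{j-1}\|$. Put $\omega=\omega_{p-2d-\ell}(A_\X-\zeta I)$. Choose $g$ of degree at most $p-2d-\ell$ with $g(\zeta)=1$ and $\|g(A)\bw\|\leq\omega\|\bw\|$. Apply \eqref{id2} with $q=s^2\chi g$ and multiply by $\chi(z)$:
$$
\chi(z)g(z)\varphi_{j-1}(z)f(z)=\pi_j(z)\,(S^\Hh\br_j)^\Hh G(z)\,g(A)\bw .
$$
We take means, using $\gm\chi\geq t^\ell$, $\gm g\geq1$ and \eqref{mom}--\eqref{keep}. This gives
$$
\gm{\varphi_{j-1}}\,\mu\leq e^{C\Lambda}\gm{\varphi_j}\,|\psi_j(\zeta)|\,\sqrt\mu\ \omega\,\|S\br_{j-1}\| .
$$
Since $\|S\br_j\|\leq\sqrt{6\mu}$, we arrive at
\begin{equation}\label{contr}
\frac{\|S\br_j\|}{\gm{\varphi_j}}\leq\gamma(\zeta)\,|\psi_j(\zeta)|\,\frac{\|S\br_{j-1}\|}{\gm{\varphi_{j-1}}} .
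\end{equation}
Therefore $\|S\br_j\|\leq\gm{\varphi_j}\gamma(\zeta)^j|\Psi_j(\zeta)|\,\|\br_0\|$.

For $\zeta=0$ we have $\Psi_j(0)=1$, and $\gm{\varphi_j}\leq\sigma_1^{-C\Lambda}$ by Step 4. Then \eqref{next} yields \eqref{mainb}. For general $\zeta$ we use instead $\gm{\varphi_j}\leq(1+3t/\sigma_1)^k$ and $|\psi_{j+1}(\zeta)|\geq2^{-p}$. The last assertion follows from \eqref{bulk}.
\end{proof}

\begin{rem}
{\rm By \eqref{mainb}, a cycle is as effective as $p-2d-\ell$ steps of worst-case GMRES on the exactly deflated matrix $A_\X$, up to a factor independent of $n$, $m$ and $\sigma_1$. For $k,p\geq C\Lambda$, reducing the residual by a factor $\epsilon$ takes
$$
O\big(m+\Lambda\log(3/\sigma_1)+\log(1/\epsilon)\big)
$$
products with $A$. The bound $\omega_m(A)^j$ for restarted GMRES, by contrast, generally degenerates as an outlier approaches zero.}
\end{rem}

\begin{rem}
{\rm Let $A$ be normal, with outliers $\lambda_1,\ldots,\lambda_\ell$ in $|z|\leq t$. Put $\lambda_0=0$ and $s=\prod_{i=0}^\ell\big(1-(T_E/T_E(\lambda_i))^N\big)$, where $2^N\geq2(\ell+1)$. Then $s$ vanishes at every $\lambda_i$, and $|s-1|<1$ on $E$. Hence $d\leq C(\ell+1)\log(\ell+2)$. So the storage needed for normal matrices is independent of the outliers, even if the rest of the spectrum nearly surrounds the origin.}
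\end{rem}

\section{A sharp bound in terms of singular values}
\setcounter{equation}{0}

In this section $d=1$, that is, the origin is not interior to the field of values. The vectors in \eqref{alg} do not change when $A$ is multiplied by a nonzero scalar. In the proofs we may therefore assume that $A$ is accretive and $\|A\|=1$. No hypothesis on the spectrum is needed, and $C,c$ are now absolute constants.

\begin{lemma}\label{count}
If $d=1$ and $0\leq\ell<i\leq m$, then $|\theta_i|\geq(1-\ell/i)\,\sigma_{\ell+1}/e$.
\end{lemma}
\begin{proof}
We may assume that $\theta_i$ is finite. The matrix $D$ in \eqref{D} is accretive. For $x>0$, the matrix $D(D+xI)^{-1}$ is thus a contraction, and at most $\ell$ of its singular values exceed $1/(x\sigma_{\ell+1})$. Its eigenvalues are the numbers $1/(1+x\theta_l)$. Weyl's product inequality \cite[Theorem 3.3.2]{HJ} gives
$$
(x\sigma_{\ell+1})^{i-\ell}\leq(1+x|\theta_i|)^{i}\leq e^{ix|\theta_i|}.
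$$
Now take $x=(1-\ell/i)/|\theta_i|$.
\end{proof}

\begin{theorem}\label{acc}
Let $d=1$ and $0\leq\ell\leq k<m<n$. Put $\kappa_\ell=\|A\|/\sigma_{\ell+1}$ and $\nu=(k+1)/(k+1-\ell)$. Then for every $\br_0$,
\begin{equation}\label{accb}
\|\br_j\|\leq2\,\frac{\sigma_{\ell+1}}{\sigma_1}\left(\prod_{i=1}^\ell\frac{\sigma_{\ell+1}}{\sigma_i}\right)\gamma^j\,\|\br_0\|,\qquad
\gamma=(C\nu)^{9\ell+1}e^{-cp/\kappa_\ell}.
\end{equation}
If $\gamma<1$, then also $\Psi_j(\zeta)\neq0$ and $\|\br_j\|/|\Psi_j(\zeta)|=O(\gamma^j)$ for $|\zeta|\leq c\,\sigma_{\ell+1}/\nu$.
\end{theorem}

\begin{proof}
Write $\sigma=\sigma_{\ell+1}=1/\kappa_\ell$, and set
$$
\epsilon_0=6^{-10},\qquad N=\lceil8\kappa_\ell/\epsilon_0\rceil,\qquad t=1/(10\nu N).
$$
If $p\leq2N$, then $\gamma\geq1$ for suitable constants and there is nothing to prove. Assume $p>2N$ and $|\zeta|\leq t$. By Lemma \ref{count}, $|\theta_{k+1}|\geq\sigma/(e\nu)>2t$, so \eqref{keep} holds.

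{\it Step 1. An estimate for one cycle.}
Let $M=A(A+tI)^{-1}$ and $F=I-M=t(A+tI)^{-1}$. Substituting $\br=(A+tI)\bw$ shows that ${\rm Re}\,\br^\Hh M\br\geq\|M\br\|^2$, and the same holds for $M^\Hh$. With $\mu=|\br_j^\Hh M\br_j|=|h_j(-t)|$, we get
\begin{equation}\label{Mr}
\|M\br_j\|^2\leq\mu,\qquad\|M^\Hh\br_j\|^2\leq\mu .
\end{equation}
The matrix $F$ is a contraction. Since $\|(A+tI)\bw\|\geq\|A\bw\|$, at most $\ell$ of its singular values exceed $t/\sigma\leq1/6$. So $F=F_1+F_2$ with ${\rm rank}\,F_1\leq\ell$, $\|F_1\|\leq1$ and $\|F_2\|\leq1/6$.

For $|z|\leq2t$ put $\xi=1+z/t$, so that $|\xi|\leq3$ and $A(A-zI)^{-1}=M(I-\xi F)^{-1}$. The matrix $Y(z)=\xi(I-\xi F_2)^{-1}F_1$ has rank at most $\ell$ and norm at most $6$. Hence $\Delta=\det(I-Y)$ and the adjugate of $I-Y$ are bounded by $7^\ell$. It follows that $R(z)=\Delta(z)(I-\xi F)^{-1}$ is analytic on the disc, with $\|R\|\leq2\cdot7^\ell$. Note that $\Delta(-t)=1$.

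From $I-\xi F=(1-\xi)I+\xi M$ we obtain
$$
(1-\xi)\Delta(z)h_j(z)=\Delta(z)h_j(-t)-\xi\,(M^\Hh\br_j)^\Hh R(z)M\br_j .
$$
On $|z|=2t$ we have $|1-\xi|=2$, and so $|\Delta h_j|\leq4\cdot7^\ell\mu$. The function $\Delta h_j=\br_j^\Hh MR\br_j$ is analytic, and \eqref{harn} with $z_1=-t$ gives $\gm{\Delta h_j}\geq(4\cdot7^\ell)^{-8}\mu$. Multiply \eqref{id2} by $\Delta$, take means, and use \eqref{Mr}. For every nonzero $q$ of degree at most $p$,
\begin{equation}\label{master}
\frac{\|M\br_j\|}{\gm{\varphi_j}}\leq(4\cdot7^\ell)^9\,|\psi_j(\zeta)|\,\frac{\|q(A)\br_{j-1}\|}{\gm q\,\gm{\varphi_{j-1}}} .
\end{equation}

{\it Step 2. A polynomial contraction.}
If $B$ is accretive, $\|B\|\leq1$ and $\bu=(I-B)\bw$, then
\begin{equation}\label{Q}
\|(I-B+B^2)\bw\|^2=\|\bw\|^2-2{\rm Re}\,\bu^\Hh B\bu-\|B\bw\|^2+\|B^2\bw\|^2\leq\|\bw\|^2 .
\end{equation}
Let $Q(z)=1-z/2+z^2/4$ and $T=N^{-1}\sum_{i=0}^{N-1}Q^i$. By \eqref{Q}, $\|T(A)\|\leq1$. From $(1-Q)T=(1-Q^N)/N$ and $1-Q=(z/2)(1-z/2)$ we get
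$$
\|AT(A)\|\leq8/N\leq\epsilon_0\sigma .
$$
Since $T(A)=AT(A)A^{-1}$, at most $\ell$ singular values of $T(A)$ exceed $\epsilon_0$. The polynomial $T(-x)$ has nonnegative coefficients, and $1+(N-1)x/4\leq T(-x)\leq e^{Nx}$ for $x\geq0$. Therefore
\begin{equation}\label{T}
|T(z)-1|\leq1/4\quad(|z|\leq2t),\qquad T(-t)\geq1+1/(80\nu).
\end{equation}

{\it Step 3. The choice of $q$.}
Let $\bw=AT(A)\br_{j-1}=(A+tI)T(A)M\br_{j-1}$. Then
$$
\|\bw\|\leq(8/N+t)\|M\br_{j-1}\|\leq81\nu t\,\|M\br_{j-1}\| .
$$
Put $L=\lfloor(p-1)/(2N)\rfloor-1$. Let $H$ be the Hessenberg matrix from $L$ Arnoldi steps for $T(A)$ and $\bw$, and set
$$
g(z)=\det(T(z)I-H),\qquad q(z)=zT(z)g(z).
$$
Then $\deg q\leq p$ and $q(A)\br_{j-1}=g(A)\bw$. (If Arnoldi breaks down, we use the smaller matrix $H$. Then $g(A)\bw={\bf0}$, and \eqref{master} gives $\br_j={\bf0}$.)

The ratio $\|g(A)\bw\|/\|\bw\|$ is the product of the $L$ subdiagonal Arnoldi coefficients. This product is the determinant of an $L$-by-$L$ submatrix of $T(A)$ in an orthonormal basis. Hence
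$$
\|g(A)\bw\|\leq\epsilon_0^{L-\ell}\|\bw\| .
$$
By \eqref{T}, all singular values of $T(-t)I-H$ are at least $1/(80\nu)$, and all but $\ell$ of them are at least $1/2$. Thus $|g(-t)|\geq(80\nu)^{-\ell}2^{-L}$, while $|g|\leq3^L$ on the disc. Now \eqref{harn} gives $\gm g\geq(80\nu)^{-9\ell}6^{-9L}$. Since $\gm q\geq\frac34t\gm g$,
$$
\|q(A)\br_{j-1}\|/\gm q\leq(C\nu)^{9\ell+1}6^{-L}\|M\br_{j-1}\| .
$$
We have $L\geq cp/\kappa_\ell-3$. Inserting these estimates in \eqref{master} and iterating, we find
$$
\|M\br_j\|\leq\gm{\varphi_j}\,\gamma^j\,|\Psi_j(\zeta)|\,\|\br_0\| .
$$

Finally, $\|\br_j\|\leq(1+t/\sigma_1)\|M\br_j\|$. Together with \eqref{lin}, this proves the assertion for general $\zeta$. For $\zeta=0$, Weyl's inequality for $D$ gives $|\theta_1\cdots\theta_i|\geq\sigma_1\cdots\sigma_i$ for all $i$. As $2t\leq\sigma$, it follows that
$$
\gm{\varphi_j}=\prod_{i\leq k}\max\{1,2t/|\theta_i|\}\leq\prod_{i\leq\ell}\sigma/\sigma_i ,
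$$
and \eqref{accb} is proved.
\end{proof}

In particular, suppose that
\begin{equation}\label{thr}
k\geq2\ell,\qquad p\geq C(\ell+1)\kappa_\ell .
\end{equation}
Then the residual is reduced by a factor $\epsilon$ after
$$
O\left(m+\kappa_\ell\Big(\sum_{i\leq\ell}\log\frac{\sigma_{\ell+1}}{\sigma_i}+\log\frac2\epsilon\Big)\right)
$$
products with $A$. The choice $k=\ell$ is also allowed, at the price of a factor $\log(\ell+2)$ in $p$. The linear dependence on $\kappa_\ell$ is already needed by unrestarted GMRES on Hermitian indefinite matrices. The next theorem shows that the condition on $p$ in \eqref{thr} has the right order, however many vectors are retained.

\begin{theorem}\label{sharp}
Let $k,p\geq1$ and $0<\delta<1/2$. There are a normal accretive matrix $A$ of order $m+1$ and a vector $\br_0$ such that $\sigma_1=\delta$, $\ell\kappa_\ell\leq20p$ for $1\leq\ell\leq p$, and
$$
\|\br_{j+1}\|=(1-\delta)^p\|\br_j\|>0\qquad(j\geq1).
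$$
\end{theorem}
\begin{proof}
Let $\varrho=1-\delta$. Choose distinct points $\alpha_1,\ldots,\alpha_k$ in the open unit disc, so close to $e^{{\rm i}\pi/4}$ that $|1-\varrho\alpha_i|<1$ and $\sum_i(1-|\alpha_i|^2)/|e^{{\rm i}\vartheta}-\alpha_i|^2\leq1$ for $|\vartheta|\leq1/4$. Put
$$
P(\xi)=\xi^p(\xi-\varrho)\prod_{i=1}^k(\xi-\alpha_i),
$$
and let $b$ be the Blaschke product with the same $m+1$ zeros. The equation $b(\xi)=b(1)$ has $m+1$ distinct solutions $\xi_0=1,\xi_1,\ldots,\xi_m$, all on the unit circle. By Clark's theorem \cite{Cla}, which here is the Szeg\H{o} quadrature formula, the weights $w_i=|b'(\xi_i)|^{-1}|P(\xi_i)|^{-2}$ satisfy
$$
\sum_{i=0}^mw_i|f(\xi_i)|^2=\frac1{2\pi}\int_0^{2\pi}\left|\frac{f(e^{{\rm i}\vartheta})}{P(e^{{\rm i}\vartheta})}\right|^2d\vartheta\qquad(\deg f\leq m).
$$

Take $A=I-\varrho\,{\rm diag}(\xi_i)$ and $\br_0=(\sqrt{w_i})_i$, and substitute $z=1-\varrho\xi$. The vectors of $A\K_1$ correspond to the polynomials $(1-\varrho\xi)u(\xi)$ with $\deg u<m$. The inner product of such a polynomial with $P/(\xi-\varrho)$ is $(2\pi{\rm i})^{-1}\oint u/P\,d\xi$. This vanishes, because all zeros of $P$ are inside the circle and $\deg P\geq\deg u+2$. So $\pi_1$ is a multiple of $P/(\xi-\varrho)$.

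The retained values are therefore $1-\varrho\alpha_i$, and $\psi_1=(1-z)^p$. The entries of $\bv_2=\psi_1(A)\bv_1$ have the same moduli as those of $\varrho^p\bv_1$. Every cycle thus repeats the first one, scaled by $\varrho^p$.

It remains to bound the singular values $|1-\varrho\xi_i|$. For $|\vartheta|\leq1/4$, the argument of $b$ changes by at most $(p+1)|\vartheta|+\pi$ between $1$ and $e^{{\rm i}\vartheta}$. Hence the $i$th node on either side of $1$ has $|\vartheta|\geq\min\{1/4,(2i-1)\pi/(p+1)\}$. Since $|1-\varrho e^{{\rm i}\vartheta}|\geq0.45|\vartheta|$ for $|\vartheta|\leq\pi$, we obtain $\sigma_{\ell+1}\geq\ell/(10p)$ for $1\leq\ell\leq p$. Also $\|A\|\leq2$.
\end{proof}

\section{On the convergence of harmonic Ritz vectors and values}
\setcounter{equation}{0}

The quantity $\|\br_j\|/|\Psi_j(\zeta)|$ estimated above measures the error in the eigenvalue problem at $\zeta$. Let $\lambda$ be a simple eigenvalue, with right and left eigenvectors normalized by $\|\bx\|=\by^\Hh\bx=1$. Choose $\eta>0$ so that $\|(A-\lambda I)\bw\|\geq2\eta\|\bw\|$ for all $\bw\bot\by$. This is a property of $A$ and does not involve the search subspace.

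\begin{theorem}\label{eig}
Suppose that $\Psi_j(\lambda)\,\by^\Hh\br_0\neq0$, and let
$$
\epsilon_j=\Big(1+\frac{|\lambda|}{\eta}\Big)^k\frac{\|\by\|}{|\by^\Hh\br_0|}\cdot\frac{\|\br_j\|}{|\Psi_j(\lambda)|}.
$$
Let $J=\{i\leq k:|\theta_i-\lambda|<\eta\}$. If $\epsilon_j<1$, then $J$ is nonempty, and
$$
\prod_{i\in J}\frac{|\theta_i-\lambda|}{\eta}\leq\epsilon_j,\qquad\sin\angle(\bx,\mathcal{Y})\leq\epsilon_j .
$$
Here $\mathcal{Y}\subset\K_j$ is spanned by the harmonic Ritz vectors with indices in $J$, including generalized vectors when values coincide.
\end{theorem}
\begin{proof}
Put $\beta=1+|\lambda|/\eta$. Write $\varphi_j=\varphi^{\rm n}\varphi^{\rm f}$, where $\varphi^{\rm n}$ contains the factors with indices in $J$. Let $\bu=\varphi^{\rm f}(A)\bv_{j+1}$, so that $\br_j=\varphi^{\rm n}(A)\bu$. If $J$ is nonempty, a partial fraction expansion of $1/\varphi^{\rm n}$ shows that $\bu\in\mathcal{Y}$.

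Each factor of $\varphi^{\rm f}$ has modulus at least $1/\beta$ at $\lambda$. Hence
$$
|\by^\Hh\bu|\geq\beta^{|J|-k}|\Psi_j(\lambda)|\,|\by^\Hh\br_0| .
$$
For $i\in J$, the restriction of $I-A/\theta_i$ to the invariant subspace $\by^\bot$ has an inverse of norm at most $|\theta_i|/\eta\leq\beta$. Since $\|I-\bx\by^\Hh\|=\|\by\|$, we get
$$
\|(I-\bx\by^\Hh)\bu\|\leq\beta^{|J|}\|\by\|\,\|\br_j\| .
$$
Dividing the two estimates gives $\sin\angle(\bx,\bu)\leq\epsilon_j$. Next, $\by^\Hh\br_j=\varphi^{\rm n}(\lambda)\by^\Hh\bu$ gives $|\varphi^{\rm n}(\lambda)|\leq\beta^{-|J|}\epsilon_j$. As $|\theta_i|\leq\beta\eta$ for $i\in J$, the product bound follows. For empty $J$ it would read $1\leq\epsilon_j$.
\end{proof}

\begin{cor}\label{eigcor}
Let $\by^\Hh\br_0\neq0$.

{\rm(i)} Suppose that Theorem \ref{main} applies with $|\lambda|\leq t$ and $\gamma=\gamma(\lambda)<1$, or that Theorem \ref{acc} applies with $|\lambda|\leq c\,\sigma_{\ell+1}/\nu$ and $\gamma<1$. Then $\sin\angle(\bx,\K_j)=O(\gamma^j)$, and a retained harmonic Ritz value lies within $O(\gamma^{j/k})$ of $\lambda$.

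{\rm(ii)} Suppose that $d=1$, $|\lambda|\leq c\,\sigma_2$ and $p\geq C\|A\|/\sigma_2$. Then for every $k\geq1$, the harmonic Ritz pair $(\theta_1,\bu_1)$ of cycle $j$ satisfies
$$
|\theta_1-\lambda|+\sin\angle(\bx,\bu_1)=O\big(e^{-cpj\sigma_2/\|A\|}\big).
$$
\end{cor}
\begin{proof}
In (i) we have $\epsilon_j=O(\gamma^j)$. For (ii), apply Theorem \ref{acc} with $\ell=1$ and take $\eta\leq\sigma_2/8$. Lemma \ref{count} gives $|\theta_2|\geq\sigma_2/(2e)>|\lambda|+\eta$. Hence $J=\{1\}$ once $\epsilon_j<1$.
\end{proof}

Part (ii) requires none of the three conditions listed in Section 2. In particular, its rate does not deteriorate as the target approaches $\lambda$.

\section{On the stagnation of deflated restarting}
\setcounter{equation}{0}

We now show that the dependence on $d$ cannot be removed. For $R>0$ and a Laurent series $f=\sum f_iz^i$, let $|f|_R=\sum|f_i|R^i$. This norm is submultiplicative, and $\|f(A)\|\leq|f|_R$ for polynomials if $R\geq\|A\|$. Let $\mathcal{P}_N$ be the set of polynomials of degree at most $N$ with $f(0)=0$ and $|f|_R=1$.

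\begin{lemma}\label{trap}
Let $R\geq\|A\|$ and $\|\bv\|=1$. Let $\varphi$ have degree exactly $k$, with $\varphi(0)=1$ and all zeros in $|z|\leq R/2$. Put $\br=\varphi(A)\bv$ and
$$
\alpha=\min_{f\in\mathcal{P}_m}\|f(A)\bv\|,\qquad\beta=\max_{f\in\mathcal{P}_{2m}}|\br^\Hh f(A)\bv| .
$$
If $\beta<\alpha^4/500$, then the iteration \eqref{alg} with $\bv_1=\bv$ satisfies, for all $j\geq1$,
$$
\|\br_j\|\geq0.99\|\br\|>0,\qquad\|A\bw\|\geq\frac{\alpha R}3\|\bw\|\quad(\bw\in\K_j).
$$
\end{lemma}
\begin{proof}
Note that $\alpha\leq1$. Also $\|\br\|\geq\alpha$, because $R\|\br\|\geq\|A\varphi(A)\bv\|\geq\alpha R$. In this proof only, we put $\varphi_0=\varphi$ and $\br_0=\br$; this does not affect the iteration.

Let $f_j=\varphi_{j-1}-\pi_j$ and $e_j=|f_j|_R$. Then $f_j(0)=0$ and $f_j(A)\bv_j=\br_{j-1}-\br_j$. Since this vector is orthogonal to $\br_j$,
\begin{equation}\label{proj}
\|f_j(A)\bv_j\|^2=\br_{j-1}^\Hh f_j(A)\bv_j .
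\end{equation}
In particular $e_1\leq\beta/\alpha^2$. We prove by induction that $e_{j+1}\leq e_j/2$. At each stage we then have
$$
\Sigma:=e_1+\cdots+e_j\leq2\beta/\alpha^2\leq\alpha^2/250 .
$$
As part of the induction, $\varphi_{j-1}$ has $k$ zeros in $|z|<R$, and $|1/\varphi_{j-1}|_R\leq\exp(3\sum_{i<j}e_i)\leq2$, where $1/\varphi_{j-1}$ is expanded on $|z|=R$. This holds for $j=1$, since each factor of $1/\varphi$ has norm at most one.

We have $|f_j/\varphi_{j-1}|_R\leq2e_j$. By Rouch\'e's theorem, $\pi_j$ has exactly $k$ zeros in $|z|<R$ and none on the circle. These are the retained zeros. Write $\log(1-f_j/\varphi_{j-1})=L_++L_-$, where $L_+$ contains the strictly positive powers. Then $|L_\pm|_R\leq3e_j$, and on the circle
$$
\psi_je^{-L_+}=\varphi_{j-1}e^{L_-}/\varphi_j .
$$
The left side is analytic inside the circle, and the right side is analytic and bounded outside. By Liouville's theorem both equal $1$. This gives the required bound for $1/\varphi_j$, and also $|\psi_j-1|_R\leq4e_j$. Consequently
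\begin{equation}\label{drift}
\|\bv_i-\bv\|\leq5\Sigma\leq\alpha/2\quad(i\leq j+1),\qquad\|\br_j-\br\|\leq2\Sigma .
\end{equation}

Let $g=f_{j+1}(\psi_j-1)$. Then $g(0)=0$, $\deg g\leq2m$ and $|g|_R\leq4e_je_{j+1}$. Since $\br_j\bot f_{j+1}(A)\bv_j$ and $\|\br_j\|\leq\|\br_1\|\leq1$, we obtain from \eqref{proj} and \eqref{drift} that
$$
\frac{\alpha^2}4e_{j+1}^2\leq\|f_{j+1}(A)\bv_{j+1}\|^2=\br_j^\Hh g(A)\bv_j\leq4e_je_{j+1}(\beta+7\Sigma).
$$
Thus $e_{j+1}\leq240\beta\alpha^{-4}e_j\leq e_j/2$, which completes the induction.

The first claim follows from \eqref{drift} and $\|\br\|\geq\alpha$. If $\bw=q(A)\bv_j$ with $\deg q<m$, then $\|A\bw\|\geq\frac12\alpha R|q|_R$ and $\|\bw\|\leq\frac32|q|_R$. This is the second claim.
\end{proof}

We say that GMRES-DR {\it stalls} if $\inf_j\|\br_j\|>0$.

\begin{theorem}\label{stall}
Let $1\leq k<m$.

{\rm(i)} If $2m<d(A)$, then GMRES-DR$(m,k)$ for $I_{4m+1}\otimes A$ stalls on a nonempty open set of initial residuals.

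{\rm(ii)} Let $A_0$ be singular, with a unit vector $\by$ such that $\by^\Hh A_0=0$ and $A_0\by,\ldots,A_0^m\by$ are linearly independent. Then there is a nonempty open set of initial residuals on which GMRES-DR$(m,k)$ stalls for every nonsingular $A$ sufficiently close to $A_0$.

{\rm(iii)} If moreover $A_0$ has order $m+1$ and $\br_0$ is random with a density, then the probability of stalling tends to one as $A\rightarrow A_0$.
\end{theorem}
\begin{proof}
The numbers $\alpha$ and $\beta$ depend continuously on $(A,\bv,\varphi)$, also for singular $A$. In each case we find a triple with $\beta=0<\alpha$, normalize $\bv$, and take $R$ large. Lemma \ref{trap} then applies to all nearby triples with nonsingular matrix.

(i) For every nonzero $s$ with $s(0)=0$ and $\deg s\leq2m$, the Hermitian part of $s(A)$ has a negative eigenvalue. By compactness the same holds for $s(A)\varphi(A)^{-1}$, if $\varphi=(1-z/\theta)^k$ with $\theta$ large. So no real hyperplane separates the origin from the compact set
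$$
\big\{\big(\bw^\Hh A^i\varphi(A)^{-1}\bw\big)_{i=1}^{2m}:\ \|\bw\|=1\big\}\subset\mathbb{C}^{2m}.
$$
By Carath\'eodory's theorem, the origin is a convex combination of $4m+1$ of its points, with weights $c_l$ and vectors $\bw_l$. Let $\widehat A=I_{4m+1}\otimes A$, stack the vectors $\sqrt{c_l}\,\bw_l$ into $\br$, and put $\bv=\varphi(\widehat A)^{-1}\br$. Then $\beta=0$. If $\alpha$ were zero, $\K_m(\widehat A,\bv)$ would be invariant. Then $\br$ would both lie in $\widehat A\K_m(\widehat A,\bv)$ and be orthogonal to it, which is impossible.

(ii) Take any $\varphi$ of degree $k$ with $\varphi(0)=1$ and $\varphi(A_0)$ nonsingular, and let $\bv=\varphi(A_0)^{-1}\by$. Then $\beta=0$ because $\by^\Hh A_0=0$, and $\alpha>0$ by the linear independence.

(iii) For almost every $\br_0$, we have $\by^\Hh\br_0\neq0$, and $A_0\br_0,\ldots,A_0^m\br_0$ form a basis of $\by^\bot$. The first cycle for $A_0$ then gives $\pi_1(A_0)\br_0=(\by^\Hh\br_0)\by$. The coefficients of $\pi_1$ are rational functions of $\br_0$. The coefficient of $z^m$ is not identically zero: if $\deg f=m$, $f(0)=1$ and $f(A_0)$ is nonsingular, then $\br_0=f(A_0)^{-1}\by$ gives $\pi_1=f$. So $\deg\pi_1=m$ almost surely.

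Consider the finitely many factorizations $\pi_1=\varphi\psi$ with $\deg\varphi=k$ and $\varphi(0)=1$. For each of them, $\bv=\psi(A_0)\br_0$ satisfies $\varphi(A_0)\bv=(\by^\Hh\br_0)\by$, and hence $\beta=0<\alpha$. If $A$ is close to $A_0$, the triple $(A,\bv_2,\varphi_1)$ produced by its first cycle is close to one of these triples. The iteration therefore stalls from the second cycle on. Dominated convergence finishes the proof.
\end{proof}

The matrix $I_{4m+1}\otimes A$ has the same data $E,K,\ell,d,\sigma_1$ as $A$. For fixed $E,K,\ell$, Theorems \ref{main} and \ref{stall}(i) thus show that the restart length needed for guaranteed convergence is of order $d$. The hypothesis of (ii) holds for almost every $A_0$ of order $n>m$ with a given left null vector $\by$. It fails when $\by$ is also a right null vector, as it is for normal and accretive matrices.

\begin{example}\label{ex}
{\rm Let $n>m$, let $Z$ be the cyclic shift of order $n-1$, and let $0<\eta\leq1/2$ and $0<\delta\leq1/4$. Consider
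$$
A=\left[\begin{array}{cc}\delta&0\\ \eta\be_1&I+Z/2\end{array}\right].
$$
The eigenvalues are $\delta$ and $n-1$ points of the circle $|z-1|=1/2$. The matrix is within $\eta$ of a normal positive real matrix, and its eigenvector basis has condition number $1+O(\eta)$. We claim that for
$$
\delta\leq\eta^4\,10^{-8m}
$$
and every $k<m$, GMRES-DR$(m,k)$ stalls on an open set.

Let $\be_0$ be the first coordinate vector of $\mathbb{C}^n$. Take $R=2$, $\varphi=(1+z)^k$, and $\bv=\varphi(A)^{-1}\be_0/\upsilon$ with $\upsilon=\|\varphi(A)^{-1}\be_0\|$. Since $\|A\|\leq2$ and $A+I/4$ is accretive, $3^{-k}\leq\upsilon\leq(4/3)^k$. From $\be_0^\Hh A=\delta\be_0^\Hh$ we get $\beta\leq9^k\delta$.

For $f\in\mathcal{P}_m$, write $(f(z)-f(\delta))/(z-\delta)=\sum_{l<m}c_l(2z-2)^l$. The lower block of $f(A)\be_0$ is $\eta\sum_lc_lZ^l\be_1$, whose norm is at least $\eta\max|c_l|$. As $|2z-2|_R=6$ and $f(0)=0$, we have $1=|f|_R\leq6^m\max|c_l|$. Hence $\alpha\geq\eta6^{-m}/(3^k\upsilon)\geq\eta24^{-m}$. So $\beta<\alpha^4/500$, and the claim follows from Lemma \ref{trap}.

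The lemma also shows that all harmonic Ritz values have modulus at least $2\alpha/3>\delta$. It further gives $\sin\angle(\bx,\K_j)\geq\alpha/3-\delta/2>0$ for the eigenvector $\bx$ of $\delta$. No other extraction from these subspaces can therefore converge to $\bx$.

On the other hand, the polynomial $(1-z/\delta)(1-z)^{m-1}$ gives $\omega_m(A)\leq6\cdot2^{-m}/\delta$. So ordinary restarted GMRES converges once $m>\log_2(6/\delta)$. For fixed $\eta$ and large $n$, deflated restarting does not reduce the order $\log(1/\delta)$ of the restart length that guarantees convergence.}
\end{example}

The cause of this failure is that the target lies too close to the outlier. The last result shows that moving it is enough, whatever the value of $d(A)$.

\begin{cor}\label{cure}
Let $\|A\|\leq1$, and let $A$ have $\ell$ outliers with respect to $(E,K)$, all in $|z|\leq t/4$, where $t={\rm dist}(0,E)/5$. Run \eqref{alg} on $A-\tau I$ with $\tau=t/2$ and $k,p\geq C(1+\ell+\log K)$. Then, without further products with $A$, one obtains approximate solutions of $A\bx=\br_0$ with residual norms $O(\rho^{pj/2})$. The constants $C$ and $\rho<1$ depend only on $E$.
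\end{cor}
\begin{proof}
The polynomial $q=\chi T_E^i/(\chi(\tau)T_E(\tau)^i)$ satisfies $\|q(A)\|\leq CK(8/t)^\ell2^{-i}$. This is less than one for some $i\leq C(1+\ell+\log K)$. Taking $s(z)=1-q(z+\tau)$ shows that $d(A-\tau I)\leq C(1+\ell+\log K)$.

Apply Theorem \ref{main} to $(A-\tau I)/(1+\tau)$, with the set $(E-\tau)/(1+\tau)$ and the admissible point $\zeta=-\tau/(1+\tau)$. Write all polynomials in the spectral variable of $A$, so that they equal one at $\tau$. The theorem gives $\|\br_j\|/|\Psi_j(0)|=O(\rho^{pj/2})$.

The vector $\bv_{j+1}/\Psi_j(0)$ is a residual for $A\bx=\br_0$, and the corresponding iterate can be updated within $\K_j$. We minimize the residual over corrections from $\K_k(A,\bv_{j+1})\subset\K_j$. Split $\varphi_j=\varphi^{\rm n}\varphi^{\rm f}$, where $\varphi^{\rm n}$ has the zeros of modulus less than $\sigma_1/2$. As in the proof of Theorem \ref{eig}, each factor of $\varphi^{\rm n}(A)^{-1}$ and of $1/\varphi^{\rm f}(0)$ is bounded by $1+2\tau/\sigma_1$. The minimal residual norm is therefore at most
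$$
\frac{\|\varphi^{\rm f}(A)\bv_{j+1}\|}{|\varphi^{\rm f}(0)\Psi_j(0)|}\leq(1+2\tau/\sigma_1)^k\frac{\|\br_j\|}{|\Psi_j(0)|},
$$
which proves the claim.
\end{proof}

\section{Conclusion}

We have analyzed the iteration shared by GMRES-DR and the restarted harmonic Arnoldi method, with no assumption on the subspaces it generates. For a matrix with $\ell$ outliers:\\
{\tt(i)} if $k$ and $m-k$ are large compared with $d+\ell$, the iteration converges at a rate independent of the outliers and finds the simple eigenvalues near the target;\\
{\tt(ii)} if $2m<d$, it can stall on an open set, and such stalling is generic near singular non-normal matrices;\\
{\tt(iii)} if the target is not interior to the field of values, the restart length needed for the rate $e^{-c/\kappa_\ell}$ per step is of order $(\ell+1)\kappa_\ell$.

Deflated restarting thus removes the slow convergence caused by small eigenvalues, but it does not remove stagnation unless the target is moved. Our constants are far too large to guide the choice of $m$ and $k$ in a particular computation. Realistic constants and the effect of rounding errors remain to be studied.

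\end{document}
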